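\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cs}{\,\sharp\,}

\title[Genus-$1$ simplified broken Lefschetz fibrations]{A short proof of Hayano's theorem on genus-$1$ simplified broken Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayano determined the $4$-manifolds that carry a genus-$1$ simplified broken Lefschetz fibration, first for at most five Lefschetz singularities and later in general.
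We give a short proof for any number of singularities.
A ping-pong argument on the Farey tessellation replaces both the chart descriptions and the calculations with words in $PSL(2,\Z)$.
We present each total space as the result of surgery on a circle in a simpler manifold, which is identified by an induction using a single handle slide.
\end{abstract}

\maketitle

\section{Introduction}

A broken Lefschetz fibration, in the sense of Auroux, Donaldson and Katzarkov \cite{ADK}, may have circles of indefinite folds in addition to Lefschetz singularities.
These circles form its round singular locus.
Baykur \cite{Ba} singled out the simplified fibrations, which have at most one such circle.
In genus $1$, those with no folds and at least one Lefschetz singularity live on the elliptic surfaces $E(n)$, by Kas \cite{Kas} and Moishezon \cite{Mo}.
In the presence of a fold circle, the corresponding list was found by Hayano \cite{H1}.
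For an integer $r\geq 0$, let $\mathcal{L}_r$ consist of the following oriented $4$-manifolds, an empty connected sum being $S^4$.

\begin{itemize}
\item $\sharp k\CP\cs(r-k)\CPb$ for $0\leq k\leq r-1$.
\item $\sharp\frac{r}{2}(S^2\times S^2)$ if $r$ is even.
\item $S^1\times S^3\cs S\cs r\CPb$ for $S\in\{S^2\times S^2,\,S^2\tilde{\times}S^2\}$.
\item $L_n\cs r\CPb$ and $L_n'\cs r\CPb$ for $n\geq 2$, with $L_n$, $L_n'$ the manifolds of Pao \cite{Pao}.
\end{itemize}

We give a new proof of the following two results.

\begin{thmA}
Every manifold in $\mathcal{L}_r$ admits a genus-$1$ simplified broken Lefschetz fibration with non-empty round singular locus and exactly $r$ Lefschetz singularities.
\end{thmA}

\begin{thmB}
For every $r\geq 0$, the total space of any such fibration is diffeomorphic to a manifold in $\mathcal{L}_r$.
\end{thmB}

Hayano proved Main Theorem A and the case $r\leq 5$ of Main Theorem B in \cite{H1}, and removed the bound on $r$ in \cite{H2}.
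Independently of \cite{H1}, Baykur and Kamada \cite{BK} obtained a classification up to blow-ups.
Behrens, Cavalcanti and Klaasse \cite{BCK} later used Hayano's results on monodromy to classify the total spaces of boundary Lefschetz fibrations over the disk.

Hayano's argument has three stages.
A variant of the chart description of \cite{KMMW} brings the monodromy into a normal form, calculations in $\Z/3\ast\Z/2$ restrict the normal forms that occur, and Kirby calculus identifies the total spaces.
We use no normal form.
The first two stages are replaced by Section \ref{sec:farey}, which rests on one formula for a Dehn twist and one lemma on chains of Farey triangles.
For the third stage we first surger out a spherical fiber.
This removes the gluing data from the problem and leaves a link of torus knots in a solid torus.
The results we quote are the handle descriptions of Lefschetz and round singularities, elementary Kirby calculus, the extension of diffeomorphisms of $S^1\times S^2$ over $S^1\times B^3$, and basic properties of Farey fractions.

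\begin{rem}
Several ingredients are known.
The statement of Theorem \ref{thm:reduce} follows from Hayano's results; see \cite[Theorem 3.7]{BCK}.
Its direct proof is our main contribution.
The idea of minimizing a length under elementary transformations goes back to Livn\'e and Moishezon \cite{Mo}, and is also used in \cite{CV}.
Our manifolds $X(W)$ are the total spaces studied in \cite{BCK}.
The three reductions in Theorem \ref{thm:moves}, and the plan of inducting with them, come from \cite{H1,H2,BCK}.
For $r=0$, the surgery in Theorem \ref{thm:surgery} is implicit in the treatment of Pao's manifolds in \cite{H1}, and the same surgery is applied to spun manifolds in \cite{Me}.
\end{rem}

In Section \ref{sec:prelim} we pass from fibrations to framed links.
Section \ref{sec:farey} deals with the monodromy.
In Section \ref{sec:examples} we give three ways of lengthening a monodromy factorization and deduce Main Theorem A.
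Section \ref{sec:B} contains the proof of Main Theorem B.

\section{Preliminaries}\label{sec:prelim}

All manifolds are smooth and oriented, and $\cong$ denotes an orientation preserving diffeomorphism.

\subsection{Broken Lefschetz fibrations}

We only need the following special case of the general notion.

\begin{defn}
Let $M$ be a closed connected $4$-manifold.
A smooth map $f:M\to S^2$ is a {\it genus-$1$ simplified broken Lefschetz fibration with non-empty round singular locus}, abbreviated here to {\it SBLF}, if the following hold.
\begin{enumerate}[(1)]
\item The critical set consists of a circle $Z$, along which $f$ is modeled on $(t,x_1,x_2,x_3)\mapsto(t,x_1^2+x_2^2-x_3^2)$, and finitely many {\it Lefschetz singularities}, modeled on $(z_1,z_2)\mapsto z_1z_2$ in orientation preserving charts.
\item The map $f$ is injective on its critical set, and its fibers are connected.
No fiber over $S^2\setminus f(Z)$ contains a $(-1)$-sphere.
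\item The regular fibers are tori over one component of $S^2\setminus f(Z)$ and spheres over the other.
All Lefschetz singularities lie over the first component.
\end{enumerate}
\end{defn}

Cutting $S^2$ along the boundary of a thin annulus around $f(Z)$ gives
\[
M=H\cup R\cup(D^2\times S^2).
\]
These pieces are the {\it higher side}, the {\it round cobordism} and the {\it lower side}.
The higher side is a genus-$1$ Lefschetz fibration over a disk, and its vanishing cycles are essential by (2).

\subsection{Monodromy representations}

Put $U=D^2\times S^1$ and $T^2=\partial U$.
Let $\mu$ and $\lambda$ be the meridian and the longitude, with $\mu\cdot\lambda=1$.
An essential simple closed curve in the class $c=p\mu+q\lambda$ has {\it slope} $x=p/q\in\Q\cup\{\infty\}$, so the meridian has slope $\infty$.
The right-handed Dehn twist $\tau_x$ along this curve acts on homology by $v\mapsto v+(c\cdot v)c$.
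It therefore acts on $\mathbb{R}\cup\{\infty\}$ as a M\"obius transformation fixing $x$.
For $x\neq\infty$, substituting $v=y\mu+\lambda$ gives
\begin{equation}\label{eq:twist}
\frac{1}{\tau_x(y)-x}=\frac{1}{y-x}-q^2.
\end{equation}
In particular $\tau_n(\infty)=n-1$ for $n\in\Z$.

We recall the following from \cite[\S 8.2]{GS}.
Let $W=(x_1,\ldots,x_r)$ be a sequence of slopes.
Choose $r$ points of $\partial D^2$, in counterclockwise order after a base point, and a curve of slope $x_i$ in the fiber of $D^2\times T^2$ over the $i$-th point.
Attach $2$-handles along these curves, each with framing $-1$ relative to its fiber.
The result $H(W)$ is a Lefschetz fibration over a disk, whose boundary is a torus bundle with monodromy $\tau_{x_r}\circ\cdots\circ\tau_{x_1}$.
Every genus-$1$ Lefschetz fibration over a disk with essential vanishing cycles arises in this way.
The {\it elementary transformations}
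\[
(x,y)\longmapsto(\tau_x^{-1}(y),x),\qquad (x,y)\longmapsto(y,\tau_y(x))
\]
of two consecutive entries change neither the fibration nor the identification of its base fiber with $T^2$.
Sequences related by finitely many of them are called {\it equivalent}.

\begin{defn}
We call $W$ a {\it Hurwitz system} if $\tau_{x_r}\circ\cdots\circ\tau_{x_1}(\infty)=\infty$.
\end{defn}

\subsection{Surgery on circles}

Surgery on a framed circle in a $4$-manifold $X$ replaces its neighborhood $S^1\times B^3$ by $D^2\times S^2$.
It divides $\pi_1(X)$ by the normal closure of the circle and raises the Euler characteristic by $2$.
We use the following facts; see \cite[\S 5.2]{GS} for the first two.

\begin{enumerate}[(S1)]
\item Homotopic circles are isotopic.
Each circle has two framings, which differ by the generator of $\pi_1(SO(3))$.
\item The two surgeries on a null-homotopic circle give $X\cs S^2\times S^2$ and $X\cs S^2\tilde{\times}S^2$.
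Here $S^2\tilde{\times}S^2\cong\CP\cs\CPb$.
\item Consider a circle in $S^1\times S^3\cs r\CPb$ representing $\pm n$ times a generator of $\pi_1$.
If $n=1$, both surgeries give $\sharp r\CPb$.
If $n\geq 2$, they give $L_n\cs r\CPb$ and $L_n'\cs r\CPb$.
\end{enumerate}

In (S3) the circle can be moved into the summand $S^1\times S^3$, by (S1).
For $n=1$ that summand becomes $S^1\times B^3\cup D^2\times S^2=S^4$.
For $n\geq 2$ the two surgeries on $S^1\times S^3$ are Pao's manifolds, and the reader may take this as their definition; see \cite{Pao} and \cite[\S 2.1]{Me}.
It agrees with the definition in \cite[\S 4]{H1}, where $S^1\times S^3$ is written as a union of two copies of $D^2\times T^2$.
The two gluing matrices used there differ by one turn of a $D^2$ factor along the surgered circle.

\subsection{Kirby diagrams}

Let $W=(x_1,\ldots,x_r)$ be a Hurwitz system.
The monodromy of $\partial H(W)$ preserves the slope of the meridian, so it extends over $U$.
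Hence the torus bundle $\partial H(W)$ bounds a bundle $V\to S^1$ of solid tori whose meridian over the base point has slope $\infty$.
For any such $V$, put
\[
X(W)=H(W)\cup V.
\]

We also associate a framed link $K_1\cup\cdots\cup K_r\subset U$ with $W$.
Choose radii $0<\rho_1<\cdots<\rho_r<1$.
The component $K_i$ is a curve of slope $x_i$ on the torus $\{|z|=\rho_i\}\times S^1$, with framing $-1$ relative to that torus.
Regard $D^2$ as a hemisphere of $\partial B^3$, so that $U\subset\partial(B^3\times S^1)$.
Let $Y(W)$ be obtained from $B^3\times S^1$ by attaching $2$-handles along this link.

\begin{lem}\label{lem:link}
We have $X(W)\cong Y(W)\cup(S^1\times B^3)$.
Up to diffeomorphism, $X(W)$ is determined by $Y(W)$, and it depends only on the equivalence class of $W$.
\end{lem}

\begin{proof}
Divide $\partial D^2$ into a short arc $J$ around the base point and a complementary arc $J'$, over which all the $2$-handles of $H(W)$ are attached.
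The product structure on $J\times T^2$ extends to a trivialization $V|_J=J\times U$.
Thus
\[
(D^2\times T^2)\cup V|_J=\bigl((D^2\times S^1)\cup_{J\times S^1}(J\times D^2)\bigr)\times S^1\cong B^3\times S^1,
\]
since a solid torus with a $2$-handle attached along a longitude is a ball.
The boundary of this manifold is $J'\times T^2$ with a copy of $U$ at each end.
Identify the union of the initial copy and $J'\times T^2$ with $U$.
The fibers over $J'$ become concentric tori of increasing radius, so $H(W)\cup V|_J\cong Y(W)$.
The remaining piece is $V|_{J'}\cong J'\times U\cong S^1\times B^3$.

Every self-diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ \cite{LP}.
Hence $Y(W)$ determines $X(W)$, and the choice of $V$ is irrelevant.
Equivalent systems have the same $H(W)$, and we may use the same $V$ for them.
\end{proof}

It follows that $X(\emptyset)\cong S^1\times S^3$ and $\chi(X(W))=r$.
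Moreover $\pi_1(X(W))$ is cyclic, generated by the core of $U$.
It is trivial if some $x_i$ is an integer, since $K_i$ is then homotopic to the core.

\begin{thm}\label{thm:surgery}
A $4$-manifold admits an SBLF with $r$ Lefschetz singularities if and only if it is obtained by surgery on a circle in $X(W)$, for some Hurwitz system $W$ of length $r$.
\end{thm}

\begin{proof}
Let $f:M\to S^2$ be an SBLF.
Compose $f|_R$ with the projection of the annulus onto its core $f(Z)$.
This is a submersion on $R$ and on $\partial R$, and so it is a bundle.
Its fiber is a cobordism from $T^2$ to $S^2$ with a single Morse critical point, that is, a solid torus with a ball removed.
Replacing the lower side by $S^1\times B^3$ fills in these balls and gives a bundle $V$ of solid tori bounded by $\partial H$.
Identify the base fiber of $\partial H$ with $T^2$ so that the meridian has slope $\infty$, and write $H=H(W)$.
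The monodromy extends over the solid torus, so $W$ is a Hurwitz system.
By construction, $M$ is obtained from $H\cup V=X(W)$ by surgery on a section $\gamma$ of $V$.

Conversely, let $W$ be a Hurwitz system.
The monodromy of $\partial H(W)$ preserves the curve $\mu$ up to isotopy and orientation, so a round $2$-handle can be attached fiberwise along $\mu$.
This extends the fibration across one fold circle \cite{ADK,Ba}.
The new boundary is an orientable $S^2$-bundle over $S^1$, hence trivial, and capping it with $D^2\times S^2$ gives an SBLF $f$.
As above, its total space is a surgery on a section $\gamma$ of $V\subset X(W)$.
We show that $\gamma$ can be replaced by any framed circle.

Let $\Phi$ be the automorphism of the bundle $V$ that is the identity over $J'$ and, as we cross $J$, rotates the fiber $U$ through $n$ full turns along its core.
Then $\Phi(R)$, with the map $f\circ\Phi^{-1}$, is another round cobordism attached to $H(W)$.
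So a surgery on $\Phi(\gamma)$ also admits an SBLF with higher side $H(W)$.
The homology classes of $\Phi(\gamma)$ and $\gamma$ differ by $n$ times the core, which generates $\pi_1(X(W))=H_1(X(W))$.
By (S1), every circle is isotopic to $\Phi(\gamma)$ for some $n\in\Z$.
Finally, regluing the lower side by the nontrivial loop of rotations of $S^2$ preserves the fibers and switches the framing.
\end{proof}

\section{The Farey tessellation}\label{sec:farey}

The aim of this section is the following theorem.

\begin{thm}\label{thm:reduce}
Every non-empty Hurwitz system is equivalent to one of the form
\[
(\infty,\ldots),\qquad(n+2,n,\ldots)\qquad\text{or}\qquad(n+3,n,\ldots),
\]
where $n$ is an integer.
\end{thm}

Join two slopes $p/q$ and $p'/q'$ by a geodesic in the upper half-plane whenever $|pq'-p'q|=1$.
These {\it edges} cut the half-plane into ideal {\it triangles}.
The resulting Farey tessellation is invariant under every $\tau_x$ and under the reflection that sends each slope $y$ to $-y$.
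Write $q(x)\geq 1$ for the denominator of $x\in\Q$.
We use the following standard properties \cite[Chapter 1]{Hat}.
For $x\in\Q\setminus\Z$ there is a unique triangle with rational vertices $x^-<x<x^+$, and
\[
q(x^-)+q(x^+)=q(x),\qquad x^\pm=x\pm\frac{1}{q(x)q(x^\pm)}.
\]
For such $x$, every rational number in the interval $(x^-,x^+)$ has denominator at least $q(x)$.

For $x\in\Z$ we define $x^\pm=x\pm2$.
With this convention, (\ref{eq:twist}) shows for every $x\in\Q$ that $\tau_x(x^+)=x^-$ and that
\begin{equation}\label{eq:pingpong}
\tau_x(y)\in[x^-,x]\quad\text{for every slope }y\notin(x,x^+).
\end{equation}

A {\it chain} of length $m$ for a slope $y$ is a sequence of triangles $\Delta_0,\ldots,\Delta_m$, consecutive ones sharing an edge, such that $\infty$ is a vertex of $\Delta_0$ and $y$ is a vertex of $\Delta_m$.
Let $\ell(y)$ be the least length of a chain for $y$.

\begin{lem}\label{lem:shorten}
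Let $x\in\Q$ and $y\in\Q\setminus\Z$.
\begin{enumerate}[(1)]
\item If $x^-<y<x$, then $\ell(\tau_x^{-1}(y))<\ell(y)$.
\item If $x<y<x^+$, then $\ell(\tau_x(y))<\ell(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The reflection preserves $\ell$ and conjugates $\tau_x$ to $\tau_{-x}^{-1}$, so it suffices to prove (1).
Let $\Delta_0,\ldots,\Delta_m$ be a shortest chain for $y$.
If an edge has rational endpoints $a<y<b$, then $\Delta_0$ lies above it and $\Delta_m$ lies below it.
So the chain crosses every such edge downwards.

Suppose that $x\in\Z$.
Then $y$ lies in $(x-2,x-1)$ or in $(x-1,x)$.
Hence some $\Delta_j$ with $j\geq1$ has the vertex $x-1=\tau_x(\infty)$, and $\tau_x^{-1}\Delta_j,\ldots,\tau_x^{-1}\Delta_m$ is a chain of length $m-j$ for $\tau_x^{-1}(y)$.

Suppose that $x\notin\Z$.
The chain crosses the edge joining $x^-$ and $x$ downwards, say from $\Delta_j$ to $\Delta_{j+1}$.
Then $\Delta_j$ has vertices $x^-,x,x^+$.
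The twist $\tau_x$ fixes $x$, sends $x^+$ to $x^-$, and sends $x^-$ into $[x^-,x]$.
Thus $\tau_x\Delta_j=\Delta_{j+1}$, and
\[
\Delta_0,\ \ldots,\ \Delta_j=\tau_x^{-1}\Delta_{j+1},\ \ldots,\ \tau_x^{-1}\Delta_m
\]
is a chain of length $m-1$ for $\tau_x^{-1}(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduce}]
The transformation $(x,y)\mapsto(y,\tau_y(x))$ moves an entry to the left without changing it.
It therefore suffices to find, in any position of an equivalent system, the entry $\infty$ or a consecutive pair $(n+2,n)$ or $(n+3,n)$.
Assume that no equivalent system contains $\infty$, and choose one, $(x_1,\ldots,x_r)$, which minimizes $\sum_i\ell(x_i)$.

For some $i<r$, the intervals $[x_i^-,x_i]$ and $(x_{i+1},x_{i+1}^+)$ meet.
Otherwise (\ref{eq:pingpong}) would give, by induction on $i$,
\[
\tau_{x_i}\circ\cdots\circ\tau_{x_1}(\infty)\in[x_i^-,x_i]\qquad(1\leq i\leq r),
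\]
whereas the left side is $\infty$ for $i=r$.
Writing $x=x_i$ and $y=x_{i+1}$, we thus have
\[
y<x\qquad\text{and}\qquad x^-<y^+.
\]

Suppose that $q(y)\geq\max\{q(x),2\}$.
Then $q(x^-)<q(y)$, whether or not $x$ is an integer, so $x^-\notin[y,y^+)$.
Hence $x^-<y<x$.
By Lemma \ref{lem:shorten}(1), the transformation $(x,y)\mapsto(\tau_x^{-1}(y),x)$ lowers the sum, which is impossible.

Suppose that $q(x)\geq\max\{q(y),2\}$.
Then $q(y^+)<q(x)$, so $y^+\notin(x^-,x]$.
Hence $y<x<y^+$.
By Lemma \ref{lem:shorten}(2), the transformation $(x,y)\mapsto(y,\tau_y(x))$ lowers the sum, which is again impossible.

So $x$ and $y$ are integers, and the two inequalities say that $0<x-y<4$.
If $x-y=1$, then $\tau_x^{-1}(y)=\infty$ occurs in an equivalent system, contrary to our assumption.
Therefore $x-y$ is $2$ or $3$.
\end{proof}

\section{Examples}\label{sec:examples}

We now determine the effect on $X(W)$ of each of the three initial segments in Theorem \ref{thm:reduce}.

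\begin{thm}\label{thm:moves}
Let $W$ be a sequence of slopes and $n$ an integer.
In each statement below, if either of the two sequences is a Hurwitz system, then so is the other, and the statement holds.
\begin{enumerate}[(1)]
\item $X(\infty,W)\cong X(W)\cs\CPb$.
\item $X(n+2,n,W)$ is obtained from $X(W)$ by surgery on a circle that generates $\pi_1(X(W))$.
\item $X(n+3,n,W)\cong X(n-1,W)\cs\CP$.
\end{enumerate}
\end{thm}

\begin{proof}
The assertions about Hurwitz systems hold because $\tau_\infty(\infty)=\infty$ and, by (\ref{eq:twist}),
\[
\tau_n\tau_{n+2}(\infty)=\tau_n(n+1)=\infty,\qquad
\tau_n\tau_{n+3}(\infty)=\tau_n(n+2)=n-2=\tau_{n-1}(\infty).
\]
By Lemma \ref{lem:link}, it remains to compare the framed links.

In (1), the innermost component $K_1$ bounds a meridian disk disjoint from the other components.
It is a split unknot with framing $-1$, and so contributes a summand $\CPb$.

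For (2) and (3), consider $(n+d,n,W)$ with $d\in\{2,3\}$.
All moves will take place in a concentric solid torus $U'\subset U$ that contains $K_1$ and $K_2$ and misses the other components.
Reparametrizing $U'$ by $(z,w)\mapsto(zw^{-n},w)$ lowers all slopes in it by $n$, so we may assume $n=0$.
We express framings as integers by placing $U'$ in $S^3$ as an unknotted solid torus with Seifert longitude $\lambda$.
A curve of integer slope $m$ on a concentric torus can be pushed radially onto the core, and its framing along the torus becomes the framing $m$ of the core.

Thus we may take $K_1$ to be the core, with framing $d-1$, while $K_2$ is a longitude with framing $-1$.
They cobound an annulus and have linking number $0$.
Slide $K_1$ over $K_2$, subtracting along a band across this annulus.
The framing curve of $K_2$ differs from a parallel of $K_2$ in the annulus by one meridian of $K_2$.
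So the slide turns $K_1$ into a meridian of $K_2$, with framing
\[
(d-1)+(-1)=d-2.
\]

If $d=3$, blow down this $(+1)$-framed meridian.
This splits off $\CP$ and leaves $K_2$ with framing $-2$.
The framed knot that remains in $U'$ is isotopic to the one associated with the slope $-1$.
This proves (3).

If $d=2$, the meridian has framing $0$.
Putting a dot on it produces a $1$-handle that cancels $K_2$ and leaves the link of $W$.
Exchanging a dot for the framing $0$ is a surgery on a circle \cite[\S 5.4]{GS}.
Hence $X(n+2,n,W)$ is obtained from $X(W)$ by such a surgery.
The former manifold is simply connected and $\pi_1(X(W))$ is cyclic, so the circle is a generator.
This proves (2).
\end{proof}

These three operations supply all the examples we need.

\begin{proof}[Proof of Main Theorem A]
By Theorem \ref{thm:surgery}, we have to obtain each member of $\mathcal{L}_r$ by surgery on a circle in some $X(W)$, with $W$ of length $r$.

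For $W=(\infty,\ldots,\infty)$, Theorem \ref{thm:moves}(1) gives $X(W)\cong S^1\times S^3\cs r\CPb$.
By (S2) and (S3), its surgeries give $\sharp r\CPb$ (which is $S^4$ for $r=0$) and the last two families of $\mathcal{L}_r$.

Let $1\leq k\leq r-1$.
By Theorem \ref{thm:moves}(2) and (S3), we have $X(3,1)\cong S^4$.
Starting from $(3,1)$, replace the first entry $m$ by the pair $(m+4,m+1)$, and do this $k-1$ times.
Then put $r-k-1$ entries $\infty$ in front.
By Theorem \ref{thm:moves}(3) and (1), we obtain a Hurwitz system $W$ of length $r$ with
\[
X(W)\cong\sharp(k-1)\CP\cs(r-k-1)\CPb.
\]
By (S2), one of its surgeries is $\sharp k\CP\cs(r-k)\CPb$.

Finally, let $r=2k\geq2$ and $W=(3,1,\ldots,3,1)$.
By Theorem \ref{thm:moves}(2) and (S2), $X(W)$ is a connected sum of $k-1$ sphere bundles over $S^2$.
Each $K_i$, taken by itself, is isotopic to the core of $U$ with framing $2$ or $0$.
The spin structure on $B^3\times S^1$ that extends over a $0$-framed $2$-handle along the core therefore extends over $Y(W)$, and hence over the remaining $3$- and $4$-handle.
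So all the sphere bundles are trivial.
By (S2), one of the surgeries on $X(W)$ is $\sharp k(S^2\times S^2)$.
\end{proof}

\section{Proof of Main Theorem B}\label{sec:B}

We first identify the manifolds $X(W)$.

\begin{lem}\label{lem:X}
For a Hurwitz system $W$ of length $r$, one of the following holds.
\begin{enumerate}[(a)]
\item $X(W)\cong S^1\times S^3\cs r\CPb$.
\item $X(W)$ is a possibly empty connected sum of copies of $\CP$, $\CPb$ and $S^2\times S^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $r$.
For $r=0$, (a) holds.
For $r>0$, Lemma \ref{lem:link} allows us to assume that $W$ has one of the forms in Theorem \ref{thm:reduce}, and we apply Theorem \ref{thm:moves}.

If $W=(\infty,W')$, then $W$ satisfies the same alternative as $W'$.
If $W=(n+2,n,W')$, then $W$ satisfies (b): use (S3) for a generator when $W'$ satisfies (a), and (S2) when $W'$ satisfies (b).
If $W=(n+3,n,W')$, then $X(n-1,W')$ is simply connected.
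So the shorter system $(n-1,W')$ satisfies (b), and hence so does $W$.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
Let $M$ admit an SBLF with $r$ Lefschetz singularities.
By Theorem \ref{thm:surgery}, it is obtained by surgery on a circle in some $X(W)$, with $W$ of length $r$.
In case (a) of Lemma \ref{lem:X}, (S2) and (S3) show that $M$ belongs to $\mathcal{L}_r$.

In case (b), (S2) gives $M\cong X(W)\cs S$ for a sphere bundle $S$ over $S^2$.
Thus $M$ is a connected sum of copies of $\CP$, $\CPb$ and $S^2\times S^2$.
Its intersection form is indefinite, of rank $\chi(M)-2=\chi(X(W))=r$.
If every summand is $S^2\times S^2$, then $M\cong\sharp\frac r2(S^2\times S^2)$.
Otherwise we remove all such summands by means of the diffeomorphism $S^2\times S^2\cs\CPb\cong\CP\cs2\CPb$ \cite{GS} and its orientation reverse.
We obtain $M\cong\sharp k\CP\cs(r-k)\CPb$, where $1\leq k\leq r-1$ because the form is indefinite.
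\end{proof}

\end{document}
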